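# Sharp noise sensitivity and near-optimal learning of convex sets in hypergrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex subset of $\{0,\pm1\}^n$ has noise sensitivity $O(n^{1/4}\sqrt\delta)$ and influence $O(n^{3/4})$, and that both bounds are sharp. It follows that learning and sample-based testing of convex sets have sample complexity $2^{\widetilde\Theta(\sqrt n)}$ at small constant error. This closes the gap between $3^{\Omega(\sqrt n)}$ and $3^{\widetilde O(n^{3/4})}$ left open by Black, Blais and Harms. These results hold on every hypergrid $[m]^n$ with $m\ge3$, with constants independent of $m$. The learning upper bound extends to every i.i.d. distribution with finite variance that is not supported on two points.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ and let $X\sim\mu^n$. We identify a Borel set with its indicator $f:\mathbb R^n\to\{0,1\}$, and measure distances with $\mu^n$. A subset of a grid is *convex* if it is the intersection of the grid with a convex subset of $\mathbb R^n$.

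The *noise sensitivity* $\mathrm{NS}_\delta(f)$ is the probability that $f(X)$ changes when each coordinate is independently resampled with probability $\delta$. The *influence* $\mathrm{Inf}(f)$ is the sum over $i$ of the probability that $f(X)$ changes when coordinate $i$ alone is resampled.

Let $f=\sum_k f^{=k}$ be the orthogonal (Efron–Stein) decomposition by degree [12, Ch. 8]. Write $W^k=\|f^{=k}\|_2^2$ and $W^{>d}=\sum_{k>d}W^k$. The noise operator is $T_\delta f=\sum_k(1-\delta)^kf^{=k}$, and

$$\mathrm{NS}_\delta(f)=2\sum_k\bigl(1-(1-\delta)^k\bigr)W^k,\qquad \mathrm{Inf}(f)=2\sum_k kW^k. \tag{1}$$

A *learner* must output a set within distance $\varepsilon$ of an unknown convex set. A *sample-based tester* must distinguish convex sets from sets that are $\varepsilon$-far from convex, using random labelled examples. Both must succeed with probability $2/3$. Algorithms know $\mu$, and time counts arithmetic operations and comparisons.

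### Previous results

On the ternary cube, Black, Blais and Harms [2] proved the following.

* The maximum influence of a convex set is $\Omega(n^{3/4})$ and $O(n^{3/4}\log^{1/4}n)$.
* Learning and sample-based testing are possible with $3^{\widetilde O(n^{3/4}/\varepsilon)}$ examples. For small constant $\varepsilon$, both require $3^{\Omega(\sqrt n)}$ examples.

Their first open question is to close the latter gap. They also ask about larger grids, and note that even $\{0,\pm1,\pm2\}^n$ requires new ideas. I know of no later improvement of these bounds.

For general product distributions, Harms and Yoshida [5] gave learners and testers using $(n/\varepsilon)^{O(n)}$ examples. For the Gaussian measure, the maximal surface area of a convex set is $\Theta(n^{1/4})$, by Ball [1] and Nazarov [11]. Gaussian bounds of $2^{\widetilde\Theta(\sqrt n)}$ are due to Klivans, O'Donnell and Servedio [7] for learning, and to Chen, Freilich, Servedio and Sun [3] for testing.

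### New results

Call $\mu$ *standard* if it is uniform on $[m]$ for some $m\ge3$, or if it has a log-concave density. The ternary cube is the case $m=3$. All constants in Theorems 1 and 2 are absolute, and lower bounds are for sufficiently large $n$.

**Theorem 1.** For standard $\mu$, every convex set $f$ satisfies

$$\mathrm{NS}_\delta(f)\le Cn^{1/4}\sqrt\delta,\qquad \mathrm{Inf}(f)\le Cn^{3/4},\qquad W^{>d}\le \frac{Cn^{1/4}}{\sqrt d}.$$

For every standard $\mu$, all three bounds are sharp up to a constant factor: the first for $1/n\le\delta\le n^{-1/2}$, and the third for $\sqrt n\le d\le cn$.

On the ternary cube, the number of boundary edges is at most $\frac32\,3^n\,\mathrm{Inf}(f)$. Together with the construction in [2], this shows that the maximum edge boundary of a convex set is $\Theta(n^{3/4}3^n)$.

**Theorem 2.** Let $\mu$ be standard and $0<\varepsilon<1/2$.

(a) Convex sets can be learned with time and sample complexity $(n/\varepsilon)^{O(\sqrt n/\varepsilon^2)}$. The same number of examples suffices for testing. Agnostic learning is possible with an extra factor $\log(1/\varepsilon)$ in the exponent.

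(b) For $\varepsilon\le\varepsilon_0$, learning requires $2^{\Omega(\min\{n,\sqrt n/\varepsilon\})}$ examples or adaptive membership queries. On $[m]^n$, sample-based testing also requires this many examples.

This answers the first question of [2], and the sample-complexity part of their question on hypergrids. Up to logarithms, the exponent $\sqrt n/\varepsilon^2$ improves on $n^{3/4}/\varepsilon$ whenever the latter is below the trivial value $n$.

**Theorem 3.** Suppose $\mu$ has finite variance and at least three points in its support. There is $\kappa=\kappa(\mu)>0$ such that every convex set satisfies
$$\mathrm{NS}_\delta(f)\le C(\delta\sqrt n)^\kappa .$$
Theorem 2(a) holds with $\varepsilon^{1/\kappa}$ in place of $\varepsilon^2$. If $\mu$ has a finite fourth moment, the learning lower bound of Theorem 2(b) holds too. Here the constants depend on $\mu$.

The support condition is necessary. If $\mu$ has two support points, every subset of the support of $\mu^n$ is convex.

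The exponents in Theorem 2 still differ by a factor $\log(n/\varepsilon)/\varepsilon$. I do not address testing with queries.

### Method

Since the influence can be of order $n^{3/4}$, influence alone cannot give concentration at degree $\sqrt n$. We therefore bound noise sensitivity directly.

From [2] we take the idea of counting how often an outward random walk crosses the boundary, using fluctuation theory. We move coordinates in blocks, as in Peres's bound for halfspaces [10], and count crossings by a last-exit argument. An abstract version of the outward step, defined next, lets the walk run on other domains. An operator inequality then compares the walk with ordinary noise.

## 2. Spreads

Let $A\ge1$ and $0<\kappa\le1/2$. An *$(A,\kappa)$-spread* of $\mu$ is a pair $(B,Y)$ of real random variables with three properties.

* **(S1)** The laws of $B$ and $Y$ are each at most $A\mu$.
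* **(S2)** $\mathrm{Var}_\mu(g)\le A\,\mathbb E(g(B)-g(Y))^2$ for all $g\in L^2(\mu)$.
* **(S3)** Let $b_1,\dots,b_k$ be possible values of $B$. Let $\xi_1,\dots,\xi_k$ be independent, with $\xi_i$ distributed as $Y-b_i$ given $B=b_i$. Then $\Pr[\sum_i v_i\xi_i\ge0]\ge\kappa$ for all $v\in\mathbb R^k$.

If $Y-B$ is symmetric given $B$, then (S3) holds with $\kappa=1/2$. On $\{0,\pm1\}$, the example to keep in mind is $B=0$ and $Y=\pm1$.

**Lemma 4.** Every standard measure has a $(177,1/2)$-spread. Every measure in Theorem 3 has a spread with some parameters.

*Proof.* Write $\mathcal E=\mathbb E(g(B)-g(Y))^2$.

*Log-concave density $p$.* Take independent $Y,Y'\sim\mu$ and put $B=(Y+Y')/2$. Exchanging $Y$ and $Y'$ shows that $Y-B$ is symmetric given $B$. By log-concavity and Cauchy–Schwarz, the density of $B$ is
$$2\int p(b+u)p(b-u)\,du\le 2p(b)\int\sqrt{p(b+u)p(b-u)}\,du\le2p(b).$$
Also $2\mathrm{Var}(g)=\mathbb E(g(Y)-g(Y'))^2\le4\mathcal E$.

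*Uniform measure on $[m]$.* Take independent uniform $Y,Y'$. Put $B=(Y+Y')/2$ if they have the same parity, and $B=Y$ otherwise. Again $Y-B$ is symmetric given $B$, and $\Pr[B=b]\le2/m$.

Let $a_0,a_1$ be the means of $g$ on the two parity classes. Let $\bar g$ take these values on the respective classes, and set $e=g-\bar g$. Each class has mass at least $1/3$, so
$$\tfrac23\|e\|_2^2\le\mathbb E\bigl[(g(Y)-g(Y'))^2\,\mathbf 1_{Y\equiv Y' \bmod 2}\bigr]\le4\mathcal E.$$
Thus $\|e\|_2^2\le6\mathcal E$.

For $m\ge3$, the residues $1$ and $3$ modulo $4$ have masses at least $1/4$ and $1/6$. So $Y$ is odd and $B$ is even with probability at least $1/12$. Hence
$$\tfrac1{12}(a_0-a_1)^2\le\mathbb E(\bar g(B)-\bar g(Y))^2\le3\bigl(\mathcal E+2\|e\|_2^2+\|e\|_2^2\bigr)\le57\mathcal E.$$
Therefore $\mathrm{Var}(g)\le\|e\|_2^2+(a_0-a_1)^2/4\le177\mathcal E$.

*General $\mu$.* Choose a compact interval $J$ of positive mass lying strictly between two support points. The functions
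$$m_+(b)=\int(y-b)_+\,d\mu(y),\qquad m_-(b)=\int(b-y)_+\,d\mu(y)$$
are continuous and positive on $J$. Let $B$ have law $\mu$ conditioned on $J$. Given $B=b$, let $Y$ have $\mu$-density proportional to
$$\mathbf 1_{y>b}/m_+(b)+\mathbf 1_{y\le b}/m_-(b).$$
These densities are bounded above and below by positive constants, uniformly in $b$. This gives (S1). It also gives (S2), since $\int(g(b)-g)^2d\mu\ge\mathrm{Var}(g)$ for every $b$.

The variables in (S3) satisfy $\mathbb E\xi_i=0$, $\mathbb E|\xi_i|\ge c$ and $\mathbb E\xi_i^2\le C$. Put $S=\sum v_i\xi_i$ with $v\ne0$, and let $r_i$ be independent uniform signs. Symmetrization, Jensen's inequality and Khintchine's inequality give
$$\mathbb E|S|\ge\tfrac12\,\mathbb E\Bigl|\sum r_iv_i|\xi_i|\Bigr|\ge\tfrac12\,\mathbb E\Bigl|\sum r_iv_i\,\mathbb E|\xi_i|\Bigr|\ge c'|v|.$$
On the other hand, $\frac12\mathbb E|S|=\mathbb ES_+\le(C|v|^2\Pr[S>0])^{1/2}$. This proves (S3). ∎

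## 3. A persistence lemma

The next lemma is a form of the classical fluctuation identities of Sparre Andersen [13] and Spitzer [14]. We include the combinatorial proof.

**Lemma 5.** Let $S_1,\dots,S_\ell$ be independent real random variables. Suppose the sum of each nonempty subcollection is nonnegative with probability at least $\kappa$. Put the variables in an independent, uniformly random order. Then all partial sums are nonnegative with probability at least $\kappa\ell^{\kappa-1}$.

*Proof.* First fix real numbers $s_1,\dots,s_\ell$. Call a permutation of $[\ell]$ *good* if the sum over each of its cycles is nonnegative. We claim that the good permutations inject into the orderings with nonnegative partial sums.

Adding small generic positive amounts to the $s_i$ does not change which subset sums are nonnegative. So we may assume that distinct nonempty subsets have distinct averages.

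Take a good permutation. Rotate each cycle so that every initial segment has average at least that of the whole cycle. To do so, subtract the cycle's average and start just after the minimum partial sum. Now concatenate the cycles in increasing order of their averages.

In the resulting path of partial sums, join the origin and the successive ends of the cycles by segments. These segments have nonnegative, strictly increasing slopes, and the path lies on or above them. So all partial sums are nonnegative. The segments form the greatest convex minorant of the path, and its breakpoints recover the cycles. This proves the claim.

Now let $s_i=S_i$. By independence, a fixed permutation $\sigma$ with $\mathrm{cyc}(\sigma)$ cycles is good with probability at least $\kappa^{\mathrm{cyc}(\sigma)}$. The required probability is therefore at least
$$\frac1{\ell!}\sum_\sigma\kappa^{\mathrm{cyc}(\sigma)}=\kappa\prod_{j=2}^\ell\Bigl(1-\frac{1-\kappa}j\Bigr)\ge\kappa\prod_{j=2}^\ell\Bigl(1-\frac1j\Bigr)^{1-\kappa}=\kappa\ell^{\kappa-1}.\qquad∎$$

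## 4. The noise sensitivity bound

**Proposition 6.** If $\mu$ has an $(A,\kappa)$-spread, then every convex set satisfies
$$\mathrm{NS}_\delta(f)\le\frac C\kappa\,(A^2\delta\sqrt n)^\kappa,$$
where $C$ is absolute.

*Proof.* A Borel convex set can be approximated in measure by convex hulls of its compact subsets. Noise sensitivity is continuous under this approximation. So assume $f=\mathbf 1_K$ with $K$ compact, convex and nonempty.

**Step 1: a random Boolean cube.** Generate pairs $(Z_i^0,Z_i^1)$ independently for $i\in[n]$. With probability $1/A$, coordinate $i$ is *active* and its pair is a copy of $(B,Y)$. Otherwise $Z_i^0=Z_i^1$ is drawn from the normalization of
$$\mu-\frac{\mathrm{law}(B)+\mathrm{law}(Y)}{2A}.$$
By (S1), this is a nonnegative measure of mass $1-1/A$. Thus the average of the laws of $Z_i^0$ and $Z_i^1$ is exactly $\mu$.

For $I\subseteq[n]$, let $Z(I)$ have $i$th coordinate $Z_i^1$ if $i\in I$, and $Z_i^0$ otherwise. Take an independent uniformly random ordering of $[n]$, and let $I_k$ be its first $k$ elements. Define
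$$\rho(k,b)=\Pr\bigl[f(Z(I_k))\ne f(Z(I_{k+b}))\bigr].$$

**Step 2: counting crossings.** We claim that for $b,\ell\ge1$ and $k+\ell b\le n$,
$$\sum_{j=0}^{\ell-1}\rho(k+jb,b)\le\frac3\kappa\,\ell^{1-\kappa}. \tag{2}$$

Consider the walk $V_j=Z(I_{k+jb})$ for $0\le j\le\ell$. Each step moves a block of $b$ coordinates. Call $j$ an *exit* if $V_{j-1}\in K$ and $V_j\notin K$. Fix $j$ and condition on:

* the active set and all the $Z_i^0$;
* the first $k+jb$ elements of the ordering, and their values $Z_i^1$;
* the remaining $\ell-j$ blocks, but not the order of these blocks.

This determines $V_0,\dots,V_j$. Suppose $j$ is an exit. Since $K$ is compact and convex, there is a vector $v$ such that the halfspace $\{z:\langle v,z-V_j\rangle\ge0\}$ misses $K$.

Each remaining block changes $\langle v,\cdot\rangle$ by the sum of $v_i(Z_i^1-Z_i^0)$ over that block. These block sums are independent and occur in a uniformly random order. By (S3), they satisfy the hypothesis of Lemma 5. So, with conditional probability at least $\kappa\ell^{\kappa-1}$, none of $V_j,\dots,V_\ell$ lies in $K$. This is also true, trivially, for $j=\ell$.

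The events "$j$ is an exit and the walk never returns to $K$" are disjoint. Hence
$$\kappa\ell^{\kappa-1}\sum_{j=1}^\ell\Pr[j\text{ is an exit}]\le1.$$
The number of changes in $f(V_0),\dots,f(V_\ell)$ is at most one more than twice the number of exits. This proves (2).

**Step 3: averaging over levels.** For every interval $J\subseteq\{0,\dots,n-b\}$ containing $L$ integers,
$$\sum_{k\in J}\rho(k,b)\le\frac6\kappa\,b^\kappa L^{1-\kappa}. \tag{3}$$
If $L\le b$, this follows from $\rho\le1$. Otherwise split $J$ into $b$ arithmetic progressions of difference $b$. Each has at most $2L/b$ terms, and we apply (2) to each.

Let $(p_k)$ be a unimodal probability distribution on $\{0,\dots,n-b\}$ with largest atom $p_*$. The set $\{k:p_k>t\}$ is an interval, say of size $L(t)$, and $\int_0^{p_*}L(t)\,dt=1$. By (3) and Hölder's inequality,
$$\sum_kp_k\,\rho(k,b)\le\frac6\kappa\,b^\kappa\int_0^{p_*}L(t)^{1-\kappa}\,dt\le\frac6\kappa\,(bp_*)^\kappa. \tag{4}$$

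**Step 4: noise on the Boolean cube.** Let $I$ be a uniformly random subset of $[n]$. Obtain $I'$ by resampling the membership of each element with probability $\eta\in[0,1]$.

Then $|I\setminus I'|\sim\mathrm{Bin}(n,\eta/4)$. Given $|I\setminus I'|=b$, we have $|I\cap I'|\sim\mathrm{Bin}(n-b,p)$, where $p=\frac{2-\eta}{4-\eta}\in[\frac13,\frac12]$. Given both sizes, $(I\cap I',I)$ is a uniformly random nested pair of sets of the corresponding sizes.

For $b\le n/2$, the distribution $\mathrm{Bin}(n-b,p)$ is unimodal with largest atom $O(n^{-1/2})$. So (4) gives
$$\Pr\bigl[f(Z(I\cap I'))\ne f(Z(I))\ \big|\ |I\setminus I'|=b\bigr]\le\frac C\kappa\Bigl(\frac b{\sqrt n}\Bigr)^\kappa.$$
This bound is trivial for $b=0$ and for $b>n/2$. Average over $b$ using Jensen's inequality. The same estimate holds with $I$ and $I'$ exchanged, so
$$\Pr[f(Z(I))\ne f(Z(I'))]\le\frac {C'}\kappa(\eta\sqrt n)^\kappa. \tag{5}$$

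**Step 5: comparison with ordinary noise.** Put $\eta=4A^2\delta$. If $\eta>1$, the proposition is trivial, so assume $\eta\le1$.

The coordinate pairs $(Z(I)_i,Z(I')_i)$ are i.i.d. Each is exchangeable, with both marginals equal to $\mu$. Define a self-adjoint operator $Q$ on $L^2(\mu)$ by
$$\langle g,Qg'\rangle=\mathbb E\,g(Z(I)_1)\,g'(Z(I')_1).$$
The sets $I$ and $I'$ disagree on a given element with probability $\eta/2$. Therefore
$$\langle g,Qg\rangle=\|g\|_2^2-\frac\eta4\,\mathbb E\bigl(g(Z_1^0)-g(Z_1^1)\bigr)^2.$$
The last expectation is at most $4\|g\|_2^2$ by Step 1, and at least $A^{-2}\mathrm{Var}(g)$ by (S2). Hence
$$0\le\langle g,Qg\rangle\le\|g\|_2^2-\delta\,\mathrm{Var}(g).$$

In other words, $0\preceq Q\preceq T$, where $T$ is the one-coordinate noise operator with rate $\delta$. Replacing one tensor factor at a time gives $Q^{\otimes n}\preceq T^{\otimes n}=T_\delta$. Thus
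$$\mathrm{NS}_\delta(f)=2\langle f,f-T_\delta f\rangle\le2\langle f,f-Q^{\otimes n}f\rangle=\Pr[f(Z(I))\ne f(Z(I'))].$$
Now apply (5). ∎

**The upper bounds in Theorem 1.** Lemma 4 and Proposition 6 give the noise sensitivity bounds in Theorems 1 and 3. For $0\le k\le n$,
$$(1-e^{-1})\,k/n\le1-(1-1/n)^k\le k/n.$$
Also $1-(1-1/d)^k\ge1/2$ for $k>d\ge1$. So (1) gives
$$n\,\mathrm{NS}_{1/n}(f)\le\mathrm{Inf}(f)\le2n\,\mathrm{NS}_{1/n}(f),\qquad W^{>d}\le\mathrm{NS}_{1/d}(f). \tag{6}$$
The other two upper bounds in Theorem 1 follow. In the setting of Theorem 3, we get $W^{>d}\le C(\sqrt n/d)^\kappa$.

## 5. Algorithms

We prove Theorem 2(a), where $\kappa=1/2$, together with its analogue in Theorem 3. To avoid dependence on the support size, we coarsen the domain, following [5].

Put $\tau=\varepsilon^2/(100n)$. Using quantiles, partition $\mathbb R$ into $r=O(1/\tau)$ intervals, each of which is a single point or has mass at most $\tau$. Let $P_i$ average coordinate $i$ within its interval, and let $P=P_1\cdots P_n$.

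On an axis-parallel line, a convex $f$ is the indicator of an interval, so it is nonconstant on at most two cells. Since the $P_i$ are commuting orthogonal projections,
$$\|f-Pf\|_2^2\le\sum_i\|f-P_if\|_2^2\le n\tau.$$

Choose an orthonormal basis, containing the constant $1$, for the functions in $L^2(\mu)$ that are constant on cells. Let $\mathcal V_d$ be the span of the $n$-fold tensor products of basis functions that have at most $d$ nonconstant factors. Its dimension satisfies
$$D\le(1+nr)^d=(n/\varepsilon)^{O(d)}.$$
The orthogonal projection $\Pi_d$ onto $\mathcal V_d$ is the product of $P$ and the projection onto degree at most $d$. These two projections commute, so
$$\|f-\Pi_df\|_2^2\le n\tau+W^{>d}.$$

**Learning.** Choose $d=O(\sqrt n/\varepsilon^{1/\kappa})$ so that $W^{>d}\le\varepsilon/100$. As in the low-degree algorithm [9], estimate each of the $D$ coefficients of $\Pi_df$ by its empirical mean on $N=\lceil100D/\varepsilon\rceil$ examples. Each estimate is unbiased and has variance at most $1/N$.

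The resulting function $g$ satisfies $\mathbb E\|f-g\|_2^2\le3\varepsilon/100$. The hypothesis $\mathbf 1_{g\ge1/2}$ has error at most $4\|f-g\|_2^2$. By Markov's inequality, its error is below $\varepsilon$ with probability at least $0.88$.

**Testing.** Run the learner with error parameter $\varepsilon/4$. Accept if and only if both of the following hold:

* the hypothesis is within $\varepsilon/4$ of some convex set;
* it mislabels at most an $\varepsilon/2$ fraction of $O(\varepsilon^{-2})$ fresh examples.

Checking the first condition uses no examples. A convex input passes with probability at least $2/3$. If the input is $\varepsilon$-far and the first condition holds, the hypothesis has error at least $3\varepsilon/4$. The second condition then fails with probability at least $2/3$.

**Agnostic learning.** We use the noise operator to obtain an $L^1$ approximation, as in [4]. Since $f$ is Boolean, $\|f-T_\delta f\|_1=\mathrm{NS}_\delta(f)$. Since $T_\delta$ is a contraction that commutes with $P$,
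$$\|T_\delta f-\Pi_dT_\delta f\|_2^2\le n\tau+e^{-2\delta d}.$$
Take $\delta=\varepsilon^{1/\kappa}/\sqrt n$ and $d=\lceil\delta^{-1}\log(1/\varepsilon)\rceil$. Every convex $f$ is then within $O(\varepsilon)$ of $\mathcal V_d$ in $L^1$.

Now apply $L^1$ regression [6]. If every concept is within $O(\varepsilon)$ in $L^1$ of a given $D$-dimensional function space, this algorithm achieves error $\mathrm{opt}+O(\varepsilon)$ in time $\mathrm{poly}(D,1/\varepsilon)$, for arbitrary labels. Here $\mathrm{opt}$ is the error of the best concept. Rescaling $\varepsilon$ finishes the proof. ∎

## 6. Lower bounds

We use a Poisson version of Nazarov's random polytope [11]. Related constructions give the Gaussian lower bounds in [3, 7], and Kane [8] used random halfspaces to obtain large influence on the Boolean cube.

After an affine change of variable, assume that $\mu$ has mean $0$, variance $1$ and fourth moment at most $M$. Constants in this section depend only on $M$. For standard measures $M$ is absolute: the normalized grid lies in $[-\sqrt3,\sqrt3]$, and log-concave measures have uniformly comparable moments.

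### 6.1 The random convex set

Fix $R\in[n/2,3n/2]$ and $1\le w\le n/4$. Put
$$h=\sqrt{n/w},\qquad \Sigma=\{x:R-w\le|x|^2\le R\}.$$
Let $\varphi$ and $\Psi$ be the density and upper tail of a standard Gaussian. We use the bounds $\varphi(u)/(2u)\le\Psi(u)\le\varphi(u)/u$ for $u\ge1$.

Let $\nu$ be the standard Gaussian measure on $\mathbb R^n$ divided by $\Psi(h)$. Let $\mathcal P$ be a Poisson point process with intensity $\nu$. Define
$$H_x=\{v:\langle v,x\rangle>h\sqrt R\},\qquad K=\{x:|x|^2\le R,\ \mathcal P\cap H_x=\emptyset\}.$$
The set $K$ is an intersection of a ball and halfspaces, so it is convex. Write $\pi(x)=\Pr[x\in K]$.

For $x\in\Sigma$, put $u_x=h\sqrt R/|x|$. Then $\nu(H_x)=\Psi(u_x)/\Psi(h)$ and
$$h^2\le u_x^2\le h^2+\frac n{R-w}\le h^2+4.$$
It follows that
$$c\le\nu(H_x)\le1\quad\text{and}\quad c\le\pi(x)\le1-c\qquad(x\in\Sigma). \tag{7}$$

### 6.2 Sharpness of Theorem 1

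Let $x,y\in\Sigma$ make an angle $\theta$. We claim that
$$\Pr[\mathbf 1_K(x)\ne\mathbf 1_K(y)]\ge c\min\{1,h\sin\theta\}. \tag{8}$$

Assume $|y|\le|x|$, so that $u_y\ge u_x$. The projections of a standard Gaussian vector onto the directions of $x$ and $y$ can be written as $G$ and $G\cos\theta+G'\sin\theta$, with $G,G'$ independent standard Gaussians. Put $s=\min\{\sin\theta,1/h\}$. The event
$$u_x<G\le u_x+s,\qquad G'\le-1$$
is contained in $H_x\setminus H_y$. Since $(u_x+s)^2\le h^2+C$, we get
$$\nu(H_x\setminus H_y)\ge cs\,\varphi(h)/\Psi(h)\ge csh.$$
Finally, $\Pr[y\in K,\ x\notin K]=e^{-\nu(H_y)}\bigl(1-e^{-\nu(H_x\setminus H_y)}\bigr)$. This proves (8).

Now let $1/n\le\delta\le n^{-1/2}$. Let $X'$ be a $\delta$-noisy copy of $X$, let $J$ be the set of resampled coordinates, and put $U=X'-X$. Then $\mathbb E|U|^2=2\delta n$ and $\mathrm{Var}(|U|^2)\le16M\delta n$. By the Paley–Zygmund inequality, $|U|^2\ge\delta n$ with probability at least a constant $p_0>0$.

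Take $R=n+L\sqrt n$ and $w=2L\sqrt n$, with $L$ a large constant. By Chebyshev's inequality, each of $X,X'$ lies outside $\Sigma$ with probability at most $p_0/6$. By Markov's inequality, $\Pr[|X_J|^2>n/4]\le4\delta\le p_0/6$ for large $n$. So with probability at least $p_0/2$,
$$X,X'\in\Sigma,\qquad |U|^2\ge\delta n,\qquad |X_J|^2\le|X|^2/2.$$
On this event, since $U$ is supported on $J$, the angle $\theta$ between $X$ and $X'$ satisfies
$$|X'|^2\sin^2\theta=|U|^2-\frac{\langle U,X\rangle^2}{|X|^2}\ge\frac{|U|^2}2.$$
Thus $\sin^2\theta\ge\delta/3$. As $h=\Theta(n^{1/4})$, (8) gives $\mathbb E_K\,\mathrm{NS}_\delta(\mathbf 1_K)\ge cn^{1/4}\sqrt\delta$. Some convex set therefore has at least this noise sensitivity.

Taking $\delta=1/n$ and using (6) gives a convex set with influence $\Omega(n^{3/4})$.

For the Fourier tail, apply (1) and the tail upper bound to the set found for $\delta$:
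$$cn^{1/4}\sqrt\delta\le\mathrm{NS}_\delta(f)\le2\delta\sum_{j=0}^{d-1}W^{>j}+2W^{>d}\le C\delta n^{1/4}\sqrt d+2W^{>d}.$$
Take $\delta=a/d$ for a sufficiently small constant $a>0$. This choice is admissible when $\sqrt n\le d\le an$, and it gives $W^{>d}=\Omega(n^{1/4}/\sqrt d)$. Theorem 1 is proved. ∎

### 6.3 Proof of Theorem 2(b)

**Lemma 7.** Draw $q$ independent points from $\mu^n$. Label them either by a single random $K$, or independently, giving each point $x$ the label $1$ with probability $\pi(x)$. The two distributions of labelled samples have total variation distance at most $Cq^2e^{-ch^2}$.

*Proof.* Let $x,x'$ be independent points from $\mu^n$. The inequality $e^{-t}\le1-t+t^2/2$ for $t\ge0$ gives
$$\mathbb E\,e^{-a|x-x'|^2}\le e^{n(-2a+8Ma^2)}\qquad(a>0).$$
Choosing $a$ small shows that $\Pr[|x-x'|^2<3n/2]\le e^{-cn}$. Since $h^2\le n$, we may assume that all pairs of sample points are at squared distance at least $3n/2\ge R$.

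Points with $|x|^2>R$ get label $0$ in both experiments, so discard them. Any two remaining points satisfy $|x+x'|^2\le3R$, by the parallelogram law. Hence
$$\nu(H_x\cap H_{x'})\le\Psi(2h/\sqrt3)/\Psi(h)\le2e^{-h^2/6}.$$

Remove from each $H_x$ its intersections with the sets of the other remaining points. The trimmed sets are disjoint, so the labels they define are independent. These labels agree with the true labels except with probability at most $2q^2e^{-h^2/6}$. The total change in their means is bounded by the same quantity. The lemma follows. ∎

Decreasing $\varepsilon$ only makes learning and testing harder. So assume $n^{-1/2}\le\varepsilon\le\varepsilon_0=1/\Lambda$, where $\Lambda\ge9$ is a large constant. The constants $c,c',C$ below do not depend on $\Lambda$. Set
$$w=\Lambda\varepsilon\sqrt n\in[9,\sqrt n],\qquad h^2=\frac{\sqrt n}{\Lambda\varepsilon}\ge\sqrt n.$$
With probability at least $1/2$, $|X|^2$ lies within $\sqrt{2Mn}$ of $n$. By the pigeonhole principle, we can choose $R=n+O(\sqrt n)$ such that
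$$\Pr\bigl[R-2w/3\le|X|^2\le R-w/3\bigr]\ge c\Lambda\varepsilon. \tag{9}$$

**Learning from examples.** Apply Lemma 7 to $q$ training points and one test point. With independent labels, (7) and (9) show that every prediction of the test label is wrong with probability at least $c'\Lambda\varepsilon$. Choose $\Lambda$ so that $c'\Lambda\ge5$. Every learner then has expected error at least
$$5\varepsilon-C(q+1)^2e^{-ch^2}$$
on the random target $K$. So expected error at most $4\varepsilon$ requires $q=2^{\Omega(\sqrt n/\varepsilon)}$.

**Learning with queries.** Suppose a learner observes at most $q$ labels, from examples or adaptive queries, and achieves error $\varepsilon$ with probability $2/3$. Fix its randomness, including the locations of any examples. It then has at most $2^q$ possible outputs.

List all these outputs for $\lceil\log(1/\varepsilon)\rceil$ independent choices of the randomness. This requires no access to the target. With probability at least $1-\varepsilon$, the list contains a hypothesis of error at most $\varepsilon$.

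Select the empirically best hypothesis on $O\bigl((q+\log(1/\varepsilon))/\varepsilon^2\bigr)$ random examples. By Hoeffding's inequality and a union bound, all empirical errors are accurate to within $\varepsilon/2$ with probability at least $1-\varepsilon$. The selected hypothesis therefore has expected error at most $4\varepsilon$. The bound for examples now forces $q=2^{\Omega(\sqrt n/\varepsilon)}$.

This argument used only the fourth-moment bound, so it also completes the proof of Theorem 3.

**Testing on grids.** Form a random set $F$ by including each grid point $x$ independently with probability $\pi(x)$. Examples from $F$ have independent labels unless a point is repeated, which happens with probability at most $q^23^{-n}$. By Lemma 7, distinguishing $F$ from $K$ with constant advantage requires $2^{\Omega(\sqrt n/\varepsilon)}$ examples. It remains to show that $F$ is far from convex.

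Changing the first coordinate changes $|x|^2$ by at most $3\le w/3$. So every grid line in the first direction that meets the shell in (9) lies entirely in $\Sigma$. Each such line contains $\lfloor m/3\rfloor\ge m/5$ disjoint consecutive triples. By (9), there are at least $c\Lambda\varepsilon m^n/5$ such triples in total.

By (7), each triple independently receives the labels $1,0,1$ with probability bounded below by a positive constant. For large $\Lambda$, a Chernoff bound shows that more than $\varepsilon m^n$ triples do so, with probability $1-o(1)$. Every convex set disagrees with $F$ on at least one point of each of these triples. Hence $F$ is $\varepsilon$-far from convex with probability $1-o(1)$. ∎
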